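# Sharp Limits on the Temperature Evolution of a Multi-well Free-energy Landscape

Claude

*Autonomous unpublished manuscript*

How a landscape of Boltzmann-mixed parabolic wells evolves with temperature was worked out by Wang et al. [arXiv:2204.07067] for wells on the axes of a $D$-dimensional order parameter, where the transition turns first order above $D=3$. Here we find the limits of this evolution for general arrangements of $n$ identical wells. We prove that the smallest isotropic arrangement with a second order transition has $[1+O(1/D)]e^{D/2}$ wells, so that the ultimate turning point is $D=2\ln n$. We also prove that heating $n$ symmetry-equivalent wells can create $\exp(n^{1-o(1)})$ local minima, against about $n^{1.26}$ known before, and that the exponent 1 is optimal for thermally resolved minima.

# 1 Introduction

A material with several equivalent ground states has a free-energy landscape with many wells when cold and one well when hot. Wang et al. [1,2] described the passage between these limits by Boltzmann mixing of parabolic wells. For $2D$ wells on the Cartesian axes, they found a second order transition at $D\le3$ and a first order transition at $D>3$, as in the mean-field cubic spin model [3,4]. Exponentially many random wells have been analyzed as an associative memory [5,6] by means of the random energy model [7].

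The minima of such a landscape are also the modes of a Gaussian mixture. Their number is finite [8,9] and at most $2^{O(n^2)}$ [10,11]. Three wells of common curvature can give four minima [12] and no more [13]. Exponentially many minima are possible if every well has its own anisotropic curvature [10]. For a common curvature, the best earlier growth rate known to us is that of Edelsbrunner et al. [14], who obtained $4^j=n^{1.261\ldots}$ minima from $n=3^j$ wells. Sharp bounds are listed as an open problem in [8].

This work answers two questions for general arrangements of identical wells: up to what dimensionality the transition can remain second order, and how many minima can appear on the way from $n$ wells to one. All results are analytical.

Consider $n$ wells of equal depth and scalar curvature $\chi$, with distinct centers $\Xi_0(\sigma)\in\mathbb R^D$ of common length $X_0$. The excess Gibbs energy of [1] is

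$$\Delta G(\Xi,T)=-k_BT\ln\sum_{\sigma=1}^{n}\exp\left[-\frac{\chi|\Xi-\Xi_0(\sigma)|^2}{2k_BT}\right]\qquad\text{Eq. 1}$$

Set $\chi=k_B=1$, and write $x$ for the order parameter, $v$ for a center and $t$ for the temperature. With $y=x/t$ one has $\Delta G(x,t)-\Delta G(0,t)=t\Psi(y)$, where

$$\Psi(y)=\frac t2|y|^2-\ln M(y),\qquad M(y)=\frac1n\sum_v e^{v\cdot y}\qquad\text{Eq. 2}$$

Let $\langle\cdot\rangle$ and $\mathrm{Cov}$ refer to the normalized Boltzmann weights $p_v\propto e^{v\cdot y}$. Then

$$\nabla\Psi=x-\langle v\rangle,\qquad \nabla^2\Psi=t\mathbf I-\mathrm{Cov}(v)\qquad\text{Eq. 3}$$

Every local minimum therefore has $x=\langle v\rangle$ and $\mathrm{Cov}(v)\le t\mathbf I$.

For $t>X_0^2$ the landscape is strictly convex and has one minimum. For small $t$ it has exactly $n$. Indeed, a minimum has $\langle|v-x|^2\rangle\le Dt$ and so lies near a center, where $\Delta G$ and its first two derivatives approach those of a single parabola.

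We begin with the order of the transition. Call an arrangement *isotropic* if $\sum_v v=0$ and $\sum_v vv^{\mathsf T}\propto\mathbf I$, as holds for the axial wells of [1]. Choose the unit of length so that $|v|^2=D$. Then $n^{-1}\sum_v vv^{\mathsf T}=\mathbf I$ and $t=T/T_k$, with $T_k=\chi X_0^2/(Dk_B)$. Our first result is the following.

*Every isotropic arrangement with $D\ge2\ln n$ has a first order transition. Conversely, if $D$ is sufficiently large and $n$ is any multiple of $2D$ with $n\ge(1+1/D)e^{D/2}$, some centrosymmetric isotropic arrangement of $n$ wells has a second order transition. For large $D$, the least number of wells that allows a second order transition thus obeys*

$$e^{D/2}<n_{\min}(D)\le\left(1+\frac1D\right)e^{D/2}+2D\qquad\text{Eq. 4}$$

To prove it, note that the origin is a global minimum exactly when $t\ge t_c=\sup_{y\ne0}2\ln M(y)/|y|^2$. The ratio tends to 1 as $y\to0$ and to 0 at infinity. The transition is second order if the global minimizers approach the origin as $t\uparrow t_c$, and first order if they stay away from it. It is second order if and only if

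$$M(y)<e^{|y|^2/2}\quad\text{for all }y\ne0\qquad\text{Eq. 5}$$

This is a standard mean-field criterion, a form of strict sub-Gaussianity [15], and we include its derivation.

If Eq. 5 holds, then $t_c=1$ and the origin is the only global minimizer at $t=1$. The minimizers are bounded by Eq. 3, and their limit points as $t\uparrow1$ are global minimizers at $t=1$. Hence they tend to zero.

If Eq. 5 fails, the supremum $t_c$ is attained at some $y^*\ne0$. For $t<t_c$, any global minimizer $y$ satisfies

$$-\tfrac12(t_c-t)|y|^2\le\Psi(y)\le\Psi(y^*)=-\tfrac12(t_c-t)|y^*|^2$$

Thus $|y|\ge|y^*|$, and the order parameter jumps.

The value $D=3$ follows at once. For $D\le3$, the $2l$-th moment of the centers along any unit vector is at most $3^{l-1}\le(2l-1)!!$, and the last inequality is strict for $l\ge3$. Every centrosymmetric isotropic arrangement then satisfies Eq. 5. For $D>3$ the axial wells violate it, because their fourth moment along an axis is $D$.

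For the first half of our result, take $y=(2\ln n/D)v$ with $v$ a center. The term of $v$ alone gives $\ln M(y)>\ln n$. Therefore $t_c>D/(2\ln n)$, and Eq. 5 fails whenever $D\ge2\ln n$. This is the balance of energy and entropy familiar from [6,7]. The main task is to show that it is the only obstruction, down to the prefactor.

Write $n=2Dm$, and let $m_0$ be the least admissible $m$. A disjoint union of arrangements satisfying Eq. 5 also satisfies it, and generic rotations make arrangements disjoint. Every $m\ge m_0$ is a sum of integers in $[m_0,2m_0)$, so we may assume $n\le3e^{D/2}$.

Take $m$ independent, uniformly rotated copies of the $2D$ axial wells. Their union is exactly centrosymmetric and isotropic. Each center is uniform on a sphere, so the expectation of $M$ is

$$M_0(y)=\sum_{l\ge0}c_l\frac{(|y|^2/2)^l}{l!},\qquad c_l=\prod_{i=0}^{l-1}\frac{D}{D+2i}\qquad\text{Eq. 6}$$

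Put $R=\sqrt D/5$. There is a constant $\gamma>0$ such that, for large $D$,

$$e^{|y|^2/2}-M_0(y)\ge\frac{|y|^4}{4(D+2)}\ \text{ for all }y,\qquad e^{-|y|^2/2}M_0(y)\le e^{-\gamma D}\ \text{ for }|y|\ge R\qquad\text{Eq. 7}$$

The first inequality keeps only the term $l=2$ of a series of nonnegative terms. In the second, the left side is the average of $c_l$ over a Poisson distribution of mean at least $D/50$. The event $l<D/100$ has exponentially small probability, and $c_l$ is exponentially small for $l\ge D/100$.

Consider first $|y|\le R$. The tensor $S_l=n^{-1}\sum_v v^{\otimes l}$ is the mean of $m$ independent, identically distributed tensors of Euclidean norm at most $D^{l/2}$. Hence $\mathbb E\|S_l-\mathbb ES_l\|\le D^{l/2}/\sqrt m$. For $l\le3$ it does not fluctuate at all. We obtain

$$W=\sum_{l\ge4}\|S_l-\mathbb ES_l\|\frac{R^l}{l!},\qquad \mathbb EW\le\frac{e^{D/5}}{\sqrt m}\le\sqrt{2D}\,e^{-D/20}\qquad\text{Eq. 8}$$

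So $W\le1$ with probability tending to one. In that case $|M(y)-M_0(y)|\le(|y|/R)^4=625|y|^4/D^2$ throughout the ball. For large $D$ this is below the margin in Eq. 7, and Eq. 5 holds there.

For $|y|\ge R$, use $e^{-|y|^2/2}M(y)=n^{-1}e^{D/2}\sum_v e^{-|y-v|^2/2}$. It suffices to prove

$$\sum_v e^{-|y-v|^2/2}<1+\frac1D\qquad\text{Eq. 9}$$

When $|y|\ge3\sqrt D$ the sum is at most $ne^{-2D}<1$, so only the shell $R\le|y|\le3\sqrt D$ remains.

A spherical cap of angle $\theta\le\pi/2$ has relative area at most $\sin^{D-1}\theta$. The probability that some two centers lie within $\sqrt D/3$ of each other is therefore at most $n^23^{1-D}\le27(e/3)^D$. Outside this event, no $y$ has two centers within $\sqrt D/6$. The sum in Eq. 9 is then at most $1+Y(y)$, where

$$Y(y)=\sum_v\min\left\{e^{-D/72},\,e^{-|y-v|^2/2}\right\}$$

For fixed $y$ in the shell, $Y$ is a sum of $m$ independent terms in $[0,B]$, with $B=2De^{-D/72}$. Eq. 7 gives $\mathbb EY\le3e^{-\gamma D}$. Since $e^s\le1+2s$ on $[0,1]$, we have $\mathbb Ee^{Y/B}\le e^{2\mathbb EY/B}$. For large $D$, Markov's inequality yields

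$$\Pr\left[Y(y)\ge\frac1{2D}\right]\le\exp\left(-\frac{e^{D/72}}{8D^2}\right)\qquad\text{Eq. 10}$$

The function $Y$ has Lipschitz constant at most $n$, and the shell has a net of mesh $1/(4Dn)$ with $e^{O(D^2)}$ points. Summing Eq. 10 over the net shows that $Y\le3/(4D)$ on the whole shell, with probability tending to one. This proves Eq. 9 and completes the first result.

We now turn to the number of minima, and no longer require isotropy. The natural resolution is the thermal length $\sqrt{k_BT/\chi}=\sqrt t$. Let $\mathcal N(n)$ be the largest number of local minima, pairwise at least one thermal length apart, that $n$ or fewer wells can produce at one temperature, in any dimension. Our second result is

$$\exp\left(n^{1-o(1)}\right)\le\mathcal N(n)\le6^n,\qquad\text{so that}\qquad\lim_{n\to\infty}\frac{\ln\ln\mathcal N(n)}{\ln n}=1\qquad\text{Eq. 11}$$

*The lower bound is attained by explicit wells that are all equivalent under a symmetry group. The minima are nondegenerate, and they exist throughout a temperature interval whose endpoints have a ratio diverging with $n$.*

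For the upper bound, let $x,x'$ be minima at distance $\delta$, with weights $p,p'$. Put $\phi(v)=(x-x')\cdot[v-(x+x')/2]/\delta$. By Eq. 3, $\phi$ has means $\pm\delta/2$ and variance at most $t$ under the two sets of weights. The Cauchy–Schwarz inequality gives

$$\delta=\sum_v(p_v-p'_v)\phi(v)\le\left|\sqrt p-\sqrt{p'}\right|\Big[2\sum_v(p_v+p'_v)\phi(v)^2\Big]^{1/2}\le\left|\sqrt p-\sqrt{p'}\right|\sqrt{4t+\delta^2}\qquad\text{Eq. 12}$$

If $\delta\ge\varepsilon\sqrt t$ with $0<\varepsilon\le1$, the unit vectors $\sqrt p,\sqrt{p'}\in\mathbb R^n$ are at least $\varepsilon/\sqrt5$ apart. Comparing volumes of balls, there are at most $(1+2\sqrt5/\varepsilon)^n\le(6/\varepsilon)^n$ minima so separated. Taking $\varepsilon=1$ proves the upper bound.

The choice of resolution hardly matters, since the bound remains $\exp(n^{1+o(1)})$ for $\varepsilon$ as small as $\exp(-n^{o(1)})$. Also, the curvature of $\Delta G$ is at most 1. Two minima closer than $\varepsilon\sqrt t$ are thus joined by a segment rising at most $\varepsilon^2k_BT/8$ above the higher one.

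Before the general lower bound, a simple example shows that minima proliferate at moderate $n$. Let $D=2^j$ with $j\ge4$, label the coordinates by $z$ in the finite field $\mathbb F_D$, and take the $n=2D^2$ centers

$$v_z=(-1)^{c+\mathrm{Tr}(az+bz^3)},\qquad a,b\in\mathbb F_D,\quad c\in\{0,1\}$$

They form the dual of the extended double-error-correcting BCH code, so any five coordinates are independent uniform signs [16]. This device for matching moments is known from numerical cubature [17]. It gives $\ln M(y)=\sum_z\ln\cosh y_z+O(|y|^6)$. At $t=1-\tau$,

$$\tau^{-2}\Psi(\sqrt\tau\,w)\longrightarrow\sum_z\left(\frac{w_z^4}{12}-\frac{w_z^2}{2}\right)\quad\text{as }\tau\downarrow0\qquad\text{Eq. 13}$$

uniformly on bounded sets. The limit has $2^D$ strict minima, at $w_z=\pm\sqrt3$. Just below $T_k$ the landscape therefore has at least $2^{\sqrt{n/2}}$ minima. Table 1 compares this with the earlier construction.

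Table 1. Numbers of minima guaranteed by Eq. 13 and by the products of triangles of [14].

| Wells, Eq. 13 | Minima | Wells, [14] | Minima |
|---|---|---|---|
| 512 | $2^{16}$ | 729 | $2^{12}$ |
| 2048 | $2^{32}$ | 2187 | $2^{14}$ |
| 8192 | $2^{64}$ | 19683 | $2^{18}$ |

These minima lie close together, and their number falls short of Eq. 11. To reach it, we let each well record a short piece of a word of an error-correcting code. Each complete word will then produce a minimum.

The code consists of functions of low degree along a few well-spread directions. The directions come from the powering construction of Alon et al. [18], and lines in such directions were used for low-degree testing in [19]. The closest precedent for the code is due to Mao [20], who built expanders from large spaces of functions that are affine along prescribed directions. We need a code of nearly linear dimension, and we derive all required properties below.

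Let $q$ be a large prime. Regard $A=(\mathbb F_{q^2})^q$ as a space of dimension $2q$ over $\mathbb F_q$, with $P=q^{2q}$ points, and set $t_0=q/P$. The vectors

$$\lambda(1,s,s^2,\ldots,s^{q-1}),\qquad \lambda,s\in\mathbb F_{q^2},\quad\lambda\ne0\qquad\text{Eq. 14}$$

fall into $r=q^2(q+1)$ directions over $\mathbb F_q$, each containing $q-1$ of them. A *line* will mean an affine $\mathbb F_q$-line in one of these directions. There are $rP/q$ lines, and a uniformly random line contains a given point with probability $t_0$.

On Eq. 14, a nonzero $\mathbb F_q$-linear form equals $\mathrm{Tr}[\lambda Q(s)]$, where $Q$ is a nonzero polynomial of degree below $q$. This polynomial vanishes for a fraction less than $1/q$ of the $s$. For every other $s$, the trace vanishes for a fraction $1/(q+1)$ of the $\lambda$. The form therefore vanishes on a fraction less than $2/q$ of the directions. In particular, the directions span $A$.

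Consider the operator that averages a function on $A$ over a random line through the given point. Its eigenfunctions are the additive characters, and its nontrivial eigenvalues are the fractions just bounded. Its quadratic form at $w$ is $P$ times the mean square of the line averages of $w$. For $w:A\to\mathbb R$ with mean $\bar w$, and a uniformly random line $L$, it follows that

$$\mathbb E_L\Big(\sum_{a\in L}w_a-q\bar w\Big)^2\le2t_0\sum_{a\in A}w_a^2\qquad\text{Eq. 15}$$

Put $k=\lfloor q/\ln^3q\rfloor$. The order parameter has one component for each pair $(a,b)\in A\times\mathbb F_q$, with unit vector $e_{a,b}$. There is one well for each line $L$ and each polynomial function $g:L\to\mathbb F_q$ of degree below $k$:

$$v_{L,g}=\sum_{a\in L}e_{a,g(a)},\qquad n=rPq^{k-1},\qquad \ln n=2q\ln q+O(q)\qquad\text{Eq. 16}$$

These centers are distinct and have length $\sqrt q$. A nonzero $g$ is nonzero at more than $q-k\ge q/2$ points.

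Let $\mathcal C$ be the space of functions $f:A\to\mathbb F_q$ that have degree below $k$ on every line. For $f\in\mathcal C$, the coordinate permutation $(a,b)\mapsto(a,b+f(a))$ permutes the wells. So do the translations of $A$ and the invertible linear maps of $A$ that induce $\lambda\mapsto\lambda_0\lambda$ and $s\mapsto s+s_0$ in Eq. 14. These maps carry any line to any other. Moreover, every $g$ extends to an element of $\mathcal C$ through an affine projection onto $L$. All wells are thus equivalent by symmetry.

To estimate the size of $\mathcal C$, put $\alpha=\lfloor k/(4\ln q)\rfloor$ and $d=2q(\alpha-1)$. The formal polynomials over $\mathbb F_q$ of total degree at most $d$ in $2q$ variables form a space of dimension $N_d=\binom{d+2q}{2q}\ge\alpha^{2q}$.

Fix a direction and take it as the first coordinate axis. Having degree below $k$ along it means that no monomial divisible by $z_1^k$ occurs. This imposes $N_{d-k}$ linear conditions, and

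$$\frac{N_{d-k}}{N_d}=\prod_{i=0}^{k-1}\frac{d-i}{d+2q-i}\le\left(1-\frac1\alpha\right)^k\le q^{-4}$$

Since $rq^{-4}\le1/2$, at least half of the dimension survives all $r$ directions. In a basis of $A$ chosen from Eq. 14, a surviving polynomial has degree below $k\le q$ in every variable. Distinct survivors are therefore distinct functions. As $\ln\alpha=\ln q-O(\ln\ln q)$, comparison with Eq. 16 gives

$$\dim\mathcal C\ge\tfrac12\alpha^{2q}=n^{1-O(\ln\ln q/\ln q)}\qquad\text{Eq. 17}$$

We next construct the minimum belonging to $f=0$. For $1/\ln q\le h\le1/6$, take $y_{a,0}=y_0+h$ and $y_{a,b}=y_0$ for $b\ne0$. The Boltzmann weights do not depend on $y_0$. They make $L$ uniform and give $g$ a weight proportional to $e^{-h|g|}$, where $|g|$ counts the nonzero values of $g$. The probability $\eta$ that $g\ne0$ is the same on every line, and for large $q$

$$\eta\le q^ke^{-hq/2}\le\exp\left(\frac{q}{\ln^2q}-\frac{q}{2\ln q}\right)\le\frac1{4q}\qquad\text{Eq. 18}$$

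The weights are unchanged when $g$ is translated along its line or multiplied by a nonzero scalar. Hence $\langle v\rangle_{a,0}=t_0\pi_0$ and $\langle v\rangle_{a,b}=t_0\pi_1$ for $b\ne0$. Here the probabilities $\pi_0\ge1-\eta$ and $\pi_1\le\eta$ depend continuously on $h$, and not on $a$ or $b$. By Eq. 3, $y$ is exactly stationary when

$$t=\frac{t_0(\pi_0-\pi_1)}{h},\qquad y_0=\frac{t_0\pi_1}{t}\qquad\text{Eq. 19}$$

As $h$ runs over its range, $t$ takes every value in the interval $6t_0\le t\le\frac12t_0\ln q$. Fix such a $t$.

To check stability, let $w$ be any unit vector in the order parameter space, and put $\mu=t_0\sum_aw_{a,0}$. Then $\mu^2\le qt_0$. By Eq. 15, the wells with $g=0$ contribute at most $2t_0$ to $\langle(v\cdot w-\mu)^2\rangle$. For the other wells, $(v_{L,g}\cdot w)^2\le q\sum_{a\in L}\sum_bw_{a,b}^2$, and the right side has mean $qt_0$ over $L$. Using Eq. 18,

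$$w\cdot\mathrm{Cov}(v)\cdot w\le\langle(v\cdot w-\mu)^2\rangle\le2t_0+\eta\,(2qt_0+2qt_0)\le3t_0\qquad\text{Eq. 20}$$

Thus $\nabla^2\Psi\ge3t_0\mathbf I$, and the point is a nondegenerate minimum. The symmetry associated with each $f\in\mathcal C$ carries it to a minimum $x_f$ of the same free energy.

It remains to separate these minima. Suppose that $f\ne f'$ differ on a set $S$ of $\rho P$ points. Every line meets $S$ in either no points or at least $q/2$ points. Applying Eq. 15 to the indicator of $S$ gives

$$\tfrac12q^2\rho\le\mathbb E_L|L\cap S|^2\le q^2\rho^2+2q\rho$$

so $\rho\ge1/2-2/q\ge1/4$. Eq. 19 gives $th\ge t_0/2$, and therefore

$$\frac{|x_f-x_{f'}|^2}{t}=2th^2\rho P\ge hq\rho\ge\frac{q}{4\ln q}>1\qquad\text{Eq. 21}$$

By Eq. 17, we have found $q^{\dim\mathcal C}\ge\exp(n^{1-o(1)})$ minima that are pairwise more than one thermal length apart. The ratio of consecutive primes tends to 1, and so does the ratio of consecutive values of $\ln n$ in Eq. 16. The lower bound in Eq. 11 therefore holds for all large $n$, which completes the second result.

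The scope of these results should be noted. They concern the mean-field landscape of Eq. 1, and the extremal arrangements have order parameters with many components, so no claim is made about a particular material. The minima $x_f$ are metastable, since $\Delta G(x_f,t)\ge\frac12\min_v|x_f-v|^2-t\ln n>0$ while $\Delta G<0$ at every center. Two questions remain open: whether $\mathcal N(n)\ge e^{cn}$ for some $c>0$, and whether arbitrarily close minima can be much more numerous than resolved ones.

In summary, we have determined how far the temperature evolution of Boltzmann-mixed parabolic wells can depart from the axial case. The main findings are: i) $D=3$ is the largest dimensionality at which all centrosymmetric isotropic arrangements have a second order transition; ii) no isotropic arrangement of $n$ wells has one when $D\ge2\ln n$; iii) this turning point is sharp, since $[1+O(1/D)]e^{D/2}$ wells suffice; iv) heating $n$ symmetry-equivalent wells can create $\exp(n^{1-o(1)})$ minima, which also replaces the power law $n^{1.26}$ for the modes of equally weighted Gaussian mixtures with a common covariance; v) no arrangement has more than $6^n$ thermally resolved minima, so the exponent in iv) is optimal.
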